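\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{examplei}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\uL}{\underline{\Lambda}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
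\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\md}{\mathsf{mod}}

\begin{document}

\title[Flags of Cohen--Macaulay modules and categorification]{Flags of Cohen--Macaulay modules and categorification of configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We categorify the cluster algebra of configurations of $m+1$ decorated flags, for every simply laced group and every $m\ge 2$, by a Frobenius exact category whose indecomposable projective objects are exactly the frozen variables. Its objects are flags of Cohen--Macaulay modules over the Kleinian singularity of the same type. The weights of the tensor invariant attached to a flag are read off from its graded pieces. None of the cluster tilting objects has loops or $2$-cycles, and an equivariant form of this fact extends the result to the other Dynkin types by folding.
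\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{FG}, Fock and Goncharov discovered cluster structures on moduli spaces of local systems on marked surfaces for groups of type $A$. Le \cite{Le1,Le2} and Goncharov--Shen \cite{GS} constructed them in the other types. Let $G$ be a simple simply connected complex group of rank $r$, with a maximal unipotent subgroup $U$. For a disc with $m+1$ marked points, the moduli space is the space $\Conf_{m+1}$ of configurations of $m+1$ points of $G/U$. Its coordinate ring collects all tensor invariants:
\[
\C[(G/U)^{m+1}]^G=\bigoplus_{\lambda_0,\dots,\lambda_m}(V_{\lambda_0}\otimes\dots\otimes V_{\lambda_m})^G.
\]
The corresponding cluster algebra $\cA_m$ has $r$ frozen variables for each side of an $(m+1)$-gon.

Suppose that $G$ is simply laced, and let $\Pi$ be the preprojective algebra of the same type. Fei \cite{Fe} described the case $m=2$ by an ice quiver with potential, and Keller--Liu \cite{KL} attached to it a Higgs category in the sense of Wu \cite{Wu}. Christ \cite{Ch1,Ch2} treated general surfaces, using topological Fukaya categories with coefficients in the $1$-Calabi--Yau category of projective $\Pi$-modules. These categories are extriangulated, but they are not exact in general.

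By contrast, the categorifications of unipotent groups \cite{GLS}, Grassmannians \cite{JKS} and partial flag varieties \cite{DI} are Frobenius \emph{exact} categories of modules, whose indecomposable projective objects are precisely the frozen variables. We consider the problem of finding such a category for $\cA_m$. In type $A$ the seeds come from Postnikov diagrams, to which \cite{Pr} applies. We know of no earlier solution covering types $D$ and $E$ and all $m$.

Let $R=\C[[x,y]]^\Gamma$ be the Kleinian singularity of the same type as $G$, and let $M_1,\dots,M_r$ be its non-free indecomposable Cohen--Macaulay modules. We define an additive map to the weight lattice by $\wt M_i=\omega_i$ and $\wt R=0$. Let $\EE_m$ be the category of flags
\[
0=X_0\subset X_1\subset\dots\subset X_m
\]
of $R$-modules such that each $\gr_aX:=X_a/X_{a-1}$ is a direct sum of modules $M_i$. A \emph{conflation} is a sequence of flags which is split exact on every $\gr_a$ and on the top terms $X_m$. Our main result is the following.

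\begin{theoremi}[Theorems \ref{general}, \ref{kleinian} and \ref{main}]\label{thA}
The category $\EE_m$ is a stably $2$-Calabi--Yau Frobenius exact category of Cohen--Macaulay modules over an $R$-order. There is a bijection $X\mapsto x_X$ between
\begin{itemize}
\item isomorphism classes of reachable indecomposable rigid objects of $\EE_m$;
\item cluster variables and frozen variables of $\cA_m$.
\end{itemize}
It takes projective objects to frozen variables, reachable cluster tilting objects to clusters, and exchange conflations to exchange relations. The degree of $x_X$ is
\[
\bigl(-w_0\wt X_m,\ \wt\gr_1X,\ \dots,\ \wt\gr_mX\bigr).
\]
\end{theoremi}

\begin{examplei}
For $G=\SL_2$ we have $R=\C[[x^2,xy,y^2]]$, one module $M=M_1$, and an exact sequence $0\to M\to R^2\to M\to0$. Let $X^{0b}$ be the flag which jumps from $0$ to $M$ at $b$. For $0<a<b$, let $X^{ab}$ be the flag which jumps to $M$ at $a$ and to $R^2$ at $b$. These flags correspond to the Pl\"ucker coordinates $p_{ab}$. For $0<a<b<c$, the conflations
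\[
X^{ac}\rightarrowtail X^{ab}\oplus X^{0c}\twoheadrightarrow X^{0b},\qquad
X^{0b}\rightarrowtail X^{0a}\oplus X^{bc}\twoheadrightarrow X^{ac}
\]
give the relation $p_{0b}p_{ac}=p_{ab}p_{0c}+p_{0a}p_{bc}$.
\end{examplei}

The first step towards Theorem \ref{thA} does not need $R$ to be Kleinian.

\begin{theoremi}[Theorem \ref{general}]\label{thB}
Over any complete normal Gorenstein surface singularity, flags of Cohen--Macaulay modules whose graded pieces have no free summands form a stably $2$-Calabi--Yau Frobenius exact category.
\end{theoremi}

We also treat the non-simply laced types, by folding as in \cite{De}.

\begin{theoremi}[Theorem \ref{folded}]\label{thC}
Let $\Sigma$ be a cyclic group of diagram automorphisms whose folding is of type $B$, $C$, $F_4$ or $G_2$. Then $\Sigma$ acts on $\EE_m$, and every invariant cluster tilting object can be mutated along any non-projective orbit. The cluster variables of the folded cluster algebra correspond bijectively to the orbits obtained in this way.
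\end{theoremi}

Two ideas come from earlier work. The use of a $1$-Calabi--Yau category of coefficients is due to Christ, although we do not use his results. The treatment of a triangle follows the method of Jensen--King--Su \cite{JKS} and Demonet--Iyama \cite{DI}: an exact functor to $\Pi$-modules kills the missing coefficients, and their multiplicities in exchange relations are recovered from socles (here also from tops). Our results are limited to discs. We do not treat other surfaces, and we do not decide whether every rigid object is reachable.

Section \ref{s:main} states the results on categories of flags. They are proved in Section \ref{s:flags} for general $R$, and in Section \ref{s:klein} for Kleinian singularities. In Section \ref{s:cluster} we prove Theorems \ref{thA} and \ref{thC}.

\section{Main results}\label{s:main}

\subsection{Flags}
Let $(R,\mathfrak m)$ be a complete local normal Gorenstein $\C$-algebra of dimension two with residue field $\C$. The category $\CM R$ of maximal Cohen--Macaulay (equivalently, reflexive) modules is Frobenius, and its projective objects are the free modules. Let $\MM\subset\CM R$ consist of the modules without non-zero free summands. For $M\in\MM$, the minimal injective hull in $\CM R$ gives an exact sequence
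\begin{equation}\label{hull}
0\to M\to I(M)\to\Omega^{-1}M\to0,
\end{equation}
in which $\Omega^{-1}M\in\MM$ and the right map is a projective cover.

Fix $m\ge2$. Let $\FF_m$ be the category of flags $0=X_0\subset\dots\subset X_m$ with all $\gr_aX$ in $\CM R$. A morphism is a linear map $X_m\to Y_m$ which sends each $X_a$ into $Y_a$. The category is Krull--Schmidt, since idempotents split and morphism spaces are finitely generated over $R$.

Define conflations as in the introduction. They are the termwise exact sequences on which the exact functors $\gr_1,\dots,\gr_m$ and $(-)_m$ split, so they form an exact structure \cite{DRSS}. We write $\Ext^1$ for its extension groups. The full subcategory
\[
\EE_m:=\{X\in\FF_m\mid \gr_aX\in\MM\text{ for all }a\}
\]
is closed under direct summands and extensions.

The \emph{support} of $X$ is the set of $a$ with $\gr_aX\ne0$. For $L\in\CM R$, let $[L]_a$ be the flag which jumps from $0$ to $L$ at $a$. For an exact sequence $\xi\colon0\to L\to L'\to L''\to0$ in $\CM R$ and $a<b$, let $[\xi]_{ab}$ be the flag which jumps to $L$ at $a$ and to $L'$ at $b$. When $\xi$ is \eqref{hull}, we denote it by $D_{ab}(M)$.

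Consider a polygon with vertices $0,1,\dots,m$. For $M\in\MM$, we \emph{attach} $[M]_b$ to the segment $(0,b)$, and $D_{ab}(M)$ to the segment $(a,b)$ if $0<a<b$. Each diagonal $d$ defines two full subcategories $\EE_d^-$ and $\EE_d^+$ of $\EE_m$:
\begin{itemize}
\item If $d=(0,b)$, they consist of the flags supported in $[1,b]$ and in $[b,m]$ respectively.
\item If $d=(a,b)$ with $a>0$, then $\EE_d^-$ consists of the flags supported in $[a,b]$ with $X_m$ free, and $\EE_d^+$ of the flags with $\gr_cX=0$ for $a<c<b$.
\end{itemize}

\begin{theorem}\label{general}
The following assertions hold.
\begin{enumerate}[\rm(a)]
\item $\EE_m$ is Frobenius. Its indecomposable projective objects are the objects attached to the sides of the polygon, for $M\in\MM$ indecomposable.
\item The spaces $\Ext^1(X,Y)$ are finite dimensional, and there is a bifunctorial isomorphism $\Ext^1(X,Y)^*\cong\Ext^1(Y,X)$.
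\item For any diagonal $d$ we have $\Ext^1(\EE_d^-,\EE_d^+)=0$. If $Y\in\EE_m$ is indecomposable and $\Ext^1(D,Y)=0$ for all $D$ attached to $d$, then $Y$ belongs to $\EE_d^-$ or to $\EE_d^+$.
\end{enumerate}
\end{theorem}

\subsection{Kleinian singularities}\label{ss:klein}
Let now $R=\C[[x,y]]^\Gamma$ for a non-trivial finite group $\Gamma\subset\SL_2(\C)$ with Dynkin diagram $\Delta$. Let $\Gamma'\subset\SL_2(\C)$ be a finite group containing $\Gamma$ as a normal subgroup. Then $\Sigma:=\Gamma'/\Gamma$ acts on $R$, hence on $\EE_m$.

We assume that either $\Sigma$ is trivial, or it acts on $\Delta$ by a diagram automorphism of its own order, which is $2$ for $A_{2l-1}$, $D_l$, $E_6$ or $3$ for $D_4$. Each of these automorphisms arises from some $\Gamma'$ \cite{Sl}.

An object $T$ is \emph{cluster tilting} if $\add T=\{Y\mid\Ext^1(T,Y)=0\}$. We always take it basic. For a non-projective indecomposable summand $X$ of $T$, the minimal $\add(T/X)$-approximations give the \emph{exchange conflations}
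\begin{equation}\label{exchange}
X^*\rightarrowtail E\twoheadrightarrow X,\qquad X\rightarrowtail E'\twoheadrightarrow X^*,
\end{equation}
and the \emph{mutation} $T/X\oplus X^*$ is again cluster tilting \cite{IY,BIRS}.

\begin{theorem}\label{kleinian}
The following assertions hold.
\begin{enumerate}[\rm(a)]
\item Let $P$ be the sum of the $(m+1)r$ indecomposable projective objects. Then $A:=\End(P)$ is an $R$-order, and $\Hom(P,-)$ identifies $\EE_m$ with a full extension closed subcategory of $\CM A$.
\item $\EE_m$ has a $\Sigma$-invariant cluster tilting object.
\item Let $T$ be any $\Sigma$-invariant cluster tilting object and $X$ a non-projective indecomposable summand. The quiver of $\End(T)$ has no arrow between two members of the orbit of $X$, and in particular no loop at $X$. No orbit contains both a summand of $E$ and a summand of $E'$.
\end{enumerate}
\end{theorem}

\section{Results on categories of flags}\label{s:flags}

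\subsection{Projective objects}

\begin{lemma}\label{proj}
The objects $[L]_1$, $[L]_m$, $[R]_a$ and $D_{a,a+1}(M)$ are projective and injective in $\FF_m$.
\end{lemma}

\begin{proof}
We have $\Hom([L]_a,Y)=\Hom_R(L,Y_a)$. This functor is exact on conflations if $a\in\{1,m\}$ or $L=R$. As $I(M)$ is free, there is a natural exact sequence
\[
0\to\Hom_R(I(M),Y_a)\to\Hom(D_{a,a+1}(M),Y)\to\Hom_R(\Omega^{-1}M,\gr_{a+1}Y)\to0.
\]
Its outer terms are exact functors of $Y$, hence so is its middle term.

The formula $(X^\vee)_a:=\Hom_R(X_m/X_{m-a},R)$ defines an exact duality of $\FF_m$. It preserves $\EE_m$ and permutes the objects of the statement, so these are also injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} {\rm(a)}]
Let $X\in\EE_m$, and write $X_m=M'\oplus Q$ with $M'\in\MM$ and $Q$ free. For $a\ge2$, lift a projective cover of $\gr_aX$ to $X_a$. Together with the inclusions of $M'$ and $X_1$, this gives a morphism
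\[
P:=[M']_m\oplus[X_1]_1\oplus\bigoplus_{a=2}^mD_{a-1,a}(\Omega\gr_aX)\longrightarrow X
\]
which is a split epimorphism on each $\gr_a$. So each map $P_a\to X_a$ is surjective. The map $P_m\to X_m$ has a section over $M'$ by construction, and over $Q$ by freeness. The graded pieces of the kernel are summands of those of $P$, so the kernel lies in $\EE_m$.

Thus $\EE_m$ has enough projective objects, and they are the direct sums of objects attached to sides. The duality gives the same statement for injective objects. Finally, $D_{a,a+1}(M)$ is indecomposable for indecomposable $M$, by minimality of \eqref{hull}.
\end{proof}

We will use the following consequence.
\begin{equation}\label{free}
\text{A morphism of $\EE_m$ which factors through $[R^s]_a$ is stably zero.}
\end{equation}
Indeed, a map $X\to[R^s]_a$ extends to an injective hull of $X$ in $\EE_m$, by Lemma \ref{proj}.

\subsection{Extension groups}
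Restriction to $S^\circ:=\Spec R\setminus\{\mathfrak m\}$ identifies $\CM R$ with the category of vector bundles on $S^\circ$, the inverse being $H^0$. All cohomology below is taken on $S^\circ$.

For $X,Y\in\FF_m$, let $\sH:=\sHom(X_m,Y_m)$. Let $\sP\subset\sH$ be the subbundle of maps sending each $X_a$ into $Y_a$, and $\sN\subset\sP$ the subbundle of maps sending each $X_a$ into $Y_{a-1}$. For any subbundle $\sB\subset\sH$, put
\[
C(\sB):=\Ker\bigl(H^1(\sB)\to H^1(\sH)\bigr)\cong\Coker\bigl(H^0(\sH)\to H^0(\sH/\sB)\bigr).
\]
This module is finitely generated and supported at $\mathfrak m$, so it has finite length.

\begin{proposition}\label{ext}
There is a bifunctorial isomorphism
\[
\Ext^1(X,Y)\cong\Image\bigl(C(\sN)\to C(\sP)\bigr).
\]
\end{proposition}

\begin{proof}
The group $H^1(\sP)$ classifies extensions $\mathscr E$ of $X$ by $Y$ as filtered bundles on $S^\circ$. The right-hand side is the kernel of
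\[
H^1(\sP)\to H^1(\sH)\oplus H^1(\sP/\sN).
\]
So it consists of the extensions which split on the top terms and on all graded pieces. Every conflation restricts to such an extension, and restriction is fully faithful.

Conversely, take such an extension and put $E_a:=H^0(\mathscr E_a)$. Since $Y_m/Y_a$ is reflexive, the map $H^1(Y_a)\to H^1(Y_m)$ is injective. As $\mathscr E_m$ splits, the connecting map $X_a\to H^1(Y_a)$ therefore vanishes. Thus $0\to Y_a\to E_a\to X_a\to0$ is exact for all $a$. Hence $\gr_aE$ is an extension of $\gr_aX$ by $\gr_aY$. It is reflexive, and it splits because it does so on $S^\circ$. So $E$ is a conflation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} {\rm(b)}]
By local duality, $H^1(\sB)$ is the Matlis dual of $H^0(\sB^\vee)$, naturally in $\sB$. Hence
\[
C(\sB)^*\cong\Coker\bigl(H^0(\sH^\vee)\to H^0(\sB^\vee)\bigr)=C(\sB^\perp),
\]
where $\sB^\perp\subset\sH^\vee$ is the annihilator of $\sB$.

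The trace pairing identifies $\sH^\vee$ with $\sHom(Y_m,X_m)$. Splitting the flags locally shows that $\sP_{X,Y}^\perp=\sN_{Y,X}$ and $\sN_{X,Y}^\perp=\sP_{Y,X}$. So the dual of $C(\sN_{X,Y})\to C(\sP_{X,Y})$ is $C(\sN_{Y,X})\to C(\sP_{Y,X})$. Taking images and using Proposition \ref{ext} gives the assertion.
\end{proof}

\subsection{Cutting along a diagonal}

\begin{proof}[Proof of Theorem \ref{general} {\rm(c)}]
(i) Suppose that $d=(0,b)$. For $X\in\EE_d^-$ and $Y\in\EE_d^+$ we have $\sN=0$, so $\Ext^1(X,Y)=0$.

Now let $Y$ be as in the second assertion. By Lemma \ref{proj}, $\Ext^1([L]_b,Y)=0$ for all $L\in\CM R$. By Proposition \ref{ext}, this says that a map $L\to Y_m/Y_b$ lifts to $Y_m$ whenever it lifts to $Y_m/Y_{b-1}$. Apply this to the projection from $L=Y_m/Y_{b-1}$. We obtain an endomorphism $e$ of $Y_m$ which kills $Y_{b-1}$ and induces the identity on $Y_m/Y_b$. In particular it preserves the flag.

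As $\End(Y)$ is local, $e$ or $1-e$ is invertible. In the first case $Y_{b-1}=0$, and in the second case $Y_m=Y_b$.

(ii) Suppose that $d=(a,b)$ with $a>0$. For $X\in\EE_d^-$ and $Y\in\EE_d^+$, we have
\[
\sN\subset\sHom(X_m,Y_a)\subset\sP.
\]
Since $X_m$ is free, $C(\sHom(X_m,Y_a))=0$. So $\Ext^1(X,Y)=0$.

Let $Y$ be as in the second assertion. Put $L:=Y_{b-1}/Y_{a-1}$, and choose an exact sequence $\xi\colon0\to L\to I\to L''\to0$ in $\CM R$ with $I$ free. The flag $[\xi]_{ab}$ is a direct sum of objects attached to $d$ and of copies of $[R]_a$ and $[R]_b$. Hence $\Ext^1([\xi]_{ab},Y)=0$. Define a flag in $Y_m\oplus I$ by
\[
E_c:=\begin{cases}
Y_c\oplus0&\text{if }c<a,\\
\{(y,l)\in Y_{b-1}\oplus L\mid \bar y-l\in Y_c/Y_{a-1}\}&\text{if }a\le c<b,\\
Y_c\oplus I&\text{if }c\ge b.
\end{cases}
\]
Then $Y\to E\to[\xi]_{ab}$ is a conflation: on $\gr_a$ it is split by the diagonal of $L\oplus L$, and the other splittings are evident.

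A section of this conflation is given by a map $s\colon I\to Y_b$ with $s(\bar y)\equiv y$ modulo $Y_a$ for all $y\in Y_{b-1}$. As $I$ is injective in $\CM R$, the inclusion $L\subset I$ extends to $Y_m/Y_{a-1}$. The composite
\[
e\colon Y_m\to Y_m/Y_{a-1}\to I\xrightarrow{s}Y_b\subset Y_m
\]
preserves the flag and induces the identity on $Y_{b-1}/Y_a$. If this quotient vanishes, then $Y\in\EE_d^+$. Otherwise $1-e$ is not invertible, so $e$ is. Then $Y_{a-1}=0$, and $Y_m=Y_b$ is a summand of $I$. Thus $Y\in\EE_d^-$.
\end{proof}

\section{Cluster tilting objects arising from Kleinian singularities}\label{s:klein}

We work in the setting of Subsection \ref{ss:klein}, and use the following facts from \cite{Au,CBH}.
\begin{itemize}
\item The stable endomorphism algebra of $\bigoplus_iM_i$ is $\Pi$. So $\md\Pi$ is the category of finitely presented contravariant functors on $\CM R$ which vanish on $R$.
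\item The almost split sequences have the form $\xi_i\colon0\to M_i\to E_i\to M_i\to0$, and $2\omega_i-\wt E_i$ is the simple root $\alpha_i$.
\item The functor $\Ext^1_R(-,M_i)$ is the injective hull of the simple module $S_i$.
\end{itemize}
We also use two results on $\Pi$-modules \cite{GLS,BIRS}.
\begin{itemize}
\item The endomorphism algebra of a cluster tilting $\Pi$-module has finite global dimension.
\item Each reduced word for $w_0$ gives a \emph{standard} cluster tilting module, and these are related by mutations. The module of a word beginning with $k$ has $S_k$ as a summand. The module of a word made of $\Sigma$-orbits of letters is $\Sigma$-invariant.
\end{itemize}
A cluster tilting $\Pi$-module is \emph{reachable} if it is obtained from a standard one by mutations.

\subsection{Triangles}
For $X\in\EE_2$, let
\[
FX:=\Coker\bigl(\Hom_R(-,X_2)\to\Hom_R(-,\gr_2X)\bigr)\in\md\Pi.
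\]
For $N\in\md\Pi$, let $s_i(N)$ and $t_i(N)$ be the multiplicities of $S_i$ in its socle and its top. We regard $\underline{\dim}\,N$ as an element of the root lattice.

\begin{lemma}\label{triangle}
\begin{enumerate}[\rm(a)]
\item The functor $F$ is exact, full and dense, and it induces isomorphisms on $\Ext^1$. It kills exactly the morphisms which factor through sums of objects $[M_i]_1$ and $[M_i]_2$.
\item Each $N\in\md\Pi$ has a preimage $X_N$ without such summands, unique up to isomorphism. It satisfies
\[
\gr_1X_N\cong\bigoplus_iM_i^{s_i(N)},\qquad\gr_2X_N\cong\bigoplus_iM_i^{t_i(N)},
\]
and $\wt(X_N)_2=\wt\gr_1X_N+\wt\gr_2X_N-\underline{\dim}\,N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The flag $X$ gives a projective resolution
\[
0\to\Hom_R(-,X_1)\to\Hom_R(-,X_2)\to\Hom_R(-,\gr_2X)\to FX\to0.
\]
A conflation gives a termwise split exact sequence of resolutions, so $F$ is exact.

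Since $\CM R$ is closed under kernels, the minimal projective resolution of any $N$ has the above form, with an exact sequence of $R$-modules by evaluation at $R$. Free summands in its end terms would split off. So it defines an object $X_N\in\EE_2$.

The comparison theorem for projective resolutions shows that $F$ is full, and that its kernel consists of the null-homotopic maps. These are the maps $X\to Y$ which factor through $[Y_1]_1\oplus[\gr_2X]_2$. It also gives the uniqueness of $X_N$.

Take a conflation $K\rightarrowtail P\twoheadrightarrow X$ with $P$ projective. Then $FP$ is projective, as $FD_{12}(M)=\underline{\Hom}_R(-,\Omega^{-1}M)$. Every map $K\to Y$ killed by $F$ factors through an injective object, and hence extends to $P$. Therefore $\Ext^1(X,Y)\cong\Ext^1_\Pi(FX,FY)$.

The formula for $\gr_2X_N$ holds by minimality. Next, $N$ embeds in the injective module $\Ext^1_R(-,\gr_1X_N)$. If this embedding were not essential, some split epimorphism $\gr_1X_N\to M_i$ would kill the extension class. Then $[M_i]_1$ would split off from $X_N$. This proves the formula for $\gr_1X_N$. Finally, $\wt\gr_1X_N+\wt\gr_2X_N-\wt(X_N)_2$ is an Euler characteristic of the resolution. So it is additive in $N$, and it equals $\alpha_i$ for $N=S_i$.
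\end{proof}

For $a<b$, we identify $\EE_2$ with the extension closed subcategory of $\EE_m$ of flags supported in $\{a,b\}$, and write $X_N^{ab}$ for the image of $X_N$. For instance, $X_{S_k}^{ab}=[\xi_k]_{ab}$.

\subsection{Fans}
Let $N_\bullet=(N_1,\dots,N_{m-1})$ be a sequence of basic cluster tilting $\Pi$-modules. Define
\[
T(N_\bullet):=\bigoplus_{a=1}^m\bigoplus_{i=1}^r[M_i]_a\ \oplus\ \bigoplus_{b=1}^{m-1}X_{N_b}^{b,b+1}.
\]

\begin{proposition}\label{fan}
The object $T:=T(N_\bullet)$ is cluster tilting. Its mutation at a summand $X_N^{b,b+1}$ is obtained by mutating $N_b$ at $N$, and the exchange conflations lift those of $\md\Pi$.
\end{proposition}

\begin{proof}
By Theorem \ref{general}, there are no extensions between flags supported in $\{b,b+1\}$ and in $\{c,c+1\}$ for $b\ne c$. So $T$ is rigid by Lemma \ref{triangle}.

Let $Y$ be indecomposable with $\Ext^1(T,Y)=0$. Applying Theorem \ref{general} (c) to all diagonals $(0,c)$ shows that $Y$ is supported in some $\{b,b+1\}$. Then $FY\in\add N_b$, so $Y\in\add T$. The last assertion follows from Lemma \ref{triangle} (a).
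\end{proof}

\begin{proof}[Proof of Theorem \ref{kleinian} {\rm(a)} and {\rm(b)}]
The $R$-modules $\Hom(X,Y)=H^0(\sP)$ are reflexive. So $A$ is an order and $\Hom(P,X)\in\CM A$. As $\EE_m$ has enough projective objects, $\Hom(P,-)$ is fully faithful and bijective on $\Ext^1$. This proves (a). For (b), take $\Sigma$-invariant standard modules $N_b$ in Proposition \ref{fan}.
\end{proof}

We now compute the mutations at the diagonals.

\begin{proposition}\label{ptolemy}
Let $1<b<m$, and put $a:=b-1$ and $c:=b+1$. Suppose that $S_k$ is a summand of both $N_a$ and $N_b$. Then the exchange conflations of $T=T(N_\bullet)$ at $[M_k]_b$ are
\begin{gather}
[\xi_k]_{ac}\rightarrowtail[\xi_k]_{ab}\oplus[M_k]_c\twoheadrightarrow[M_k]_b,\label{first}\\
[M_k]_b\rightarrowtail[M_k]_a\oplus[\xi_k]_{bc}\twoheadrightarrow[\xi_k]_{ac}.\label{second}
\end{gather}
\end{proposition}

\begin{proof}
The maps are, up to sign, identities and the two maps of $\xi_k$. On the top terms and on each graded piece, both sequences are visibly split exact. Their middle terms lie in $\add(T/[M_k]_b)$. The object $[\xi_k]_{ac}$ is indecomposable, and its support shows that it is not in $\add T$. So it suffices to show that it has no extensions with any indecomposable summand $Y\not\cong[M_k]_b$ of $T$.

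Suppose that $Y$ is supported in $[b,m]$. By \eqref{second}, it is enough to extend each non-zero $f\colon[M_k]_b\to Y$ to $[\xi_k]_{bc}$. The existence of $f$ forces $Y$ to be supported in $\{b,c\}$. The map $f\colon M_k\to Y_m$ is not a split monomorphism, since a retraction would split $[M_k]_b$ off from $Y$. As $\xi_k$ is almost split, $f$ extends to $E_k\to Y_m=Y_c$, as required.

Otherwise $Y$ is supported in $[1,b]$. By \eqref{first}, it is enough to lift each non-zero $f\colon Y\to[M_k]_b$ to $[\xi_k]_{ab}$. Now $Y$ is supported in $\{a,b\}$, and $f\colon Y_m\to M_k$ is not a split epimorphism. So $f$ lifts to $E_k$. The lift sends $Y_a$ into $M_k$, so it is a morphism of flags.
\end{proof}

\subsection{Loops and $2$-cycles}
The usual way to exclude loops \cite{GLS} needs finite dimensional endomorphism algebras, which we do not have. We apply its trace argument to the stable endomorphism algebra of one object, and then transport the result by derived equivalences.

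For a finite dimensional algebra $B$, let $h(B)$ be the dimension of the image of $\rad B$ in $B/[B,B]$. It equals $\dim B/[B,B]$ minus the number of simple modules, so it is Morita invariant. It does not increase on passing to a quotient algebra. For any algebra $B$ and idempotent $e$, the sequence
\begin{equation}\label{traces}
eBe/[eBe,eBe]\to B/[B,B]\to\bar B/[\bar B,\bar B]\to0,\qquad\bar B:=B/(e),
\end{equation}
is exact. Hence $h(B)\le h(eBe)+h(B/(e))$ in the finite dimensional case. We use two known vanishing results: $h(B)=0$ if $B$ has finite global dimension \cite{Len}, and also if $B$ is a complex preprojective algebra of Dynkin type \cite{EE}.

For a $\Sigma$-invariant cluster tilting object $T$, put $\tilde T:=\bigoplus_{g\in\Sigma}gT$. Then $\Sigma$ acts on $\Lambda_T:=\End(\tilde T)$ and on its stable quotient $\uL_T$, which is finite dimensional. We denote skew group algebras by $\ast$.

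\begin{proposition}\label{hzero}
We have $h(\uL_T\ast\Sigma)=0$ for every $\Sigma$-invariant cluster tilting object $T$.
\end{proposition}

\begin{proof}
(i) We first show that this number does not depend on $T$. Let $T'$ be another such object. There are conflations
\[
T^1\rightarrowtail T^0\twoheadrightarrow\tilde T',\qquad \tilde T\rightarrowtail T'^0\twoheadrightarrow T'^1
\]
with $T^j\in\add T$ and $T'^j\in\add T'$. They show that $\Hom(\tilde T,\tilde T')$ is an equivariant tilting $\Lambda_T$-module with endomorphism algebra $\Lambda_{T'}$.

So $\Lambda_T\ast\Sigma$ and $\Lambda_{T'}\ast\Sigma$ are derived equivalent, by an equivalence which matches the projective modules coming from projective objects of $\EE_m$. A derived equivalence preserves the number of simple modules, and it identifies the spaces $B/[B,B]$ compatibly with Hattori--Stallings traces. The claim follows from \eqref{traces}.

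(ii) We may thus take $T=T(N_\bullet)$ with invariant $N_b$. Let $e\in\uL_T$ be the idempotent of the summands $[M_i]_b$ with $1<b<m$. We have $\Hom([M_i]_b,[M_j]_c)=0$ for $b<c$, so $e\uL_Te\ast\Sigma$ is triangular.

By \eqref{free}, its diagonal blocks are Morita equivalent to quotients of the Auslander algebra of $\Sigma$-equivariant Cohen--Macaulay $R$-modules modulo the free ones. The latter is Morita equivalent to the quotient of $\C[[x,y]]\ast\Gamma'$ by the idempotents of the representations trivial on $\Gamma$. This is a product of Dynkin preprojective algebras, up to Morita equivalence \cite{CBH}. Hence $h(e\uL_Te\ast\Sigma)=0$.

(iii) Let $X$ be supported in $[1,c]$ and $Y$ in $[c,m]$. Every map $X\to Y$ factors through $[Y_c]_c$, and every map $Y\to X$ factors through $[Y_m]_c$. By \eqref{free}, $\uL_T/(e)$ is therefore a product indexed by the triangles $(0,b,b+1)$.

By Lemma \ref{triangle}, each factor is an equivariant quotient of the endomorphism algebra of a cluster tilting $\Pi$-module. That algebra has finite global dimension, and so does its skew group algebra. Hence $h((\uL_T/(e))\ast\Sigma)=0$, which completes the proof.
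\end{proof}

\begin{proof}[Proof of Theorem \ref{kleinian} {\rm(c)}]
Let $B$ be the basic algebra of $\Lambda_T\ast\Sigma$, and $\underline B$ its stable quotient. Let $S_X$ be the simple $\Lambda_T$-module of a summand $X$. If $X$ and $Y$ have trivial stabilizers, they define simple $B$-modules $\tilde S_X$ and $\tilde S_Y$, and
\begin{equation}\label{induced}
\Ext^j_B(\tilde S_X,\tilde S_Y)\cong\bigoplus_{g\in\Sigma}\Ext^j_{\Lambda_T}(S_X,S_{gY}).
\end{equation}
Since $\Sigma$ is trivial or of prime order, any other summand is fixed. The assertions which involve a fixed summand reduce to the case $\Sigma=1$: for instance, if $X$ is fixed, arrows $Y\to X\to gY$ give a $2$-cycle between $X$ and $Y$. So we only consider summands with trivial stabilizers.

(i) A loop of $\underline B$ would be non-zero modulo $\rad^2\underline B+[\underline B,\underline B]$, contradicting Proposition \ref{hzero}. By \eqref{induced}, there is no arrow within the orbit of $X$. In particular, \eqref{exchange} gives a minimal projective resolution
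\[
0\to\Hom(\tilde T,X)\to\Hom(\tilde T,E')\to\Hom(\tilde T,E)\to\Hom(\tilde T,X)\to S_X\to0,
\]
and the summands of $E$ and $E'$ correspond to the arrows at $X$. As $E'$ has no summand in the orbit of $X$, we get $\Ext^2_B(\tilde S_X,\tilde S_X)=0$.

(ii) Suppose that the orbit of a non-projective $Y$ meets both $E$ and $E'$. Then the quiver of $B$ has a $2$-cycle $\alpha\beta$ between $X$ and $Y$. By (i), applied to $X$ and to $Y$, no minimal relation of $B$ starts and ends at $X$, and the same holds at $Y$.

Consider the linear form on the path algebra given by the coefficient of $\alpha\beta$ plus the coefficient of $\beta\alpha$. It vanishes on the ideal of relations, on paths through projective vertices, and on commutators. So it descends to $\underline B/[\underline B,\underline B]$, and it is non-zero on $\alpha\beta$. This contradicts Proposition \ref{hzero}.

(iii) Finally, let $Y$ be projective, attached to a side of the polygon. Insert a new vertex in that side, which becomes a diagonal $d$. Then $\EE_m$ is identified with one of the subcategories $\EE_d^\pm$ of $\EE_{m+1}$, and $Y$ is no longer projective.

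Let $\hat T$ be the Bongartz completion \cite{Ja} of $T$ with respect to an invariant cluster tilting object of $\EE_{m+1}$. It is invariant and cluster tilting. By Theorem \ref{general} (c), each indecomposable summand of $\hat T$ either lies in $\EE_m$, and then in $\add T$, or has no extensions with $\EE_m$. Thus $\Ext^1(X^*,\hat T/X)=0$, and \eqref{exchange} are also the exchange conflations of $\hat T$ at $X$. We conclude by (ii), applied to $\hat T$.
\end{proof}

\section{Cluster algebra structure on configuration spaces}\label{s:cluster}

\subsection{The seeds of a fan triangulation}
Let $G$ be simply connected of type $\Delta$, with maximal torus $H$ and a lift $\bar w_0$ of $w_0$. Write $\omega_{i^*}=-w_0\omega_i$. A general configuration is equivalent to
\[
(U,\ u_1\bar w_0h_1U,\ \dots,\ u_m\bar w_0h_mU),\qquad u_a\in U,\ h_a\in H,
\]
uniquely up to multiplying all $u_a$ on the left by one element of $U$. The function $z_{a,i}:=\omega_{i^*}(h_a)$ has degree $\omega_i$ at the vertex $a$ and $\omega_{i^*}$ at the vertex $0$.

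For $N\in\md\Pi$, let $\varphi_N\in\C[U]$ be the function of \cite{GLS}, with composition series read from the top. These functions satisfy $\varphi_{N\oplus N'}=\varphi_N\varphi_{N'}$. Reachable cluster tilting modules give the clusters of $\C[U]$, and exchange sequences with middle terms $L$ and $L'$ give the exchange relations $\varphi_N\varphi_{N^*}=\varphi_L+\varphi_{L'}$. For $0<a<b$, put
\[
\varphi_N^{ab}:=\varphi_N(u_b^{-1}u_a)\prod_iz_{a,i}^{s_i(N)}z_{b,i}^{t_i(N)}.
\]
Its degrees at $a$, $b$ and $0$ are $\lambda_a=\sum_is_i(N)\omega_i$, $\lambda_b=\sum_it_i(N)\omega_i$ and $-w_0(\lambda_a+\lambda_b-\underline{\dim}\,N)$.

Since $\varphi_{S_k}$ is an additive character of $U$, we have for $0<a<b<c$
\begin{equation}\label{plucker}
z_{b,k}\,\varphi_{S_k}^{ac}=z_{c,k}\,\varphi_{S_k}^{ab}+z_{a,k}\,\varphi_{S_k}^{bc}.
\end{equation}

We recall the cluster structure of \cite{FG,Le1,Le2,GS} for the triangulation by the diagonals $(0,b)$, with signs normalized as above. Its exchange matrices are skew-symmetric, and it has the following properties.
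\begin{enumerate}[\rm(S1)]
\item Let $N_1,\dots,N_{m-1}$ be reachable cluster tilting modules. The functions $z_{a,i}$, together with the $\varphi_N^{b,b+1}$ for the indecomposable summands $N$ of $N_b$, form a cluster. Its frozen variables are $z_{1,i}$, $z_{m,i}$ and the $\varphi_N^{b,b+1}$ with $N$ projective.
\item The mutation at $\varphi_N^{b,b+1}$ is given by mutating $N_b$ at $N$. The exchange relation is that of $\C[U]$, made homogeneous by monomials in the $z_{b,i}$ and $z_{b+1,i}$.
\item If $S_k$ is a summand of $N_{b-1}$ and of $N_b$, the exchange relation at $z_{b,k}$ is \eqref{plucker} with $a=b-1$ and $c=b+1$.
\end{enumerate}
Let $\cA_m$ be the resulting cluster algebra. We use nothing else about it, thanks to the following observation.

\begin{lemma}\label{unique}
Properties {\rm(S1)--(S3)} determine all clusters and all exchange relations.
\end{lemma}

\begin{proof}
Consider two structures with these properties. An exchange relation determines the corresponding column of the exchange matrix up to sign.

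Suppose that the columns $j$ and $l$ of the two matrices agree up to sign in some seed. Then they still do after mutation at $j$. This is clear if $b_{jl}=0$, and otherwise skew-symmetry forces the two signs to be equal.

Now fix $N_\bullet$ and a mutable variable $z_{b,k}$. By mutations as in (S2), we reach a seed to which (S3) applies. Going back along these mutations, we see that the columns of $z_{b,k}$ agree up to sign in the seed of $N_\bullet$. So all columns agree up to sign in this seed. The sign is constant on each connected component of the mutable quiver, and the assertion follows.
\end{proof}

\subsection{Categorification of $\cA_m$}
A cluster tilting object of $\EE_m$ is \emph{reachable} if it is obtained by mutations from $T(N_\bullet)$ with reachable $N_b$. By Proposition \ref{fan}, the choice of $N_\bullet$ does not matter. Direct summands of reachable cluster tilting objects are also called reachable.

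\begin{theorem}\label{main}
There is a bijection $X\mapsto x_X$ from isomorphism classes of reachable indecomposable rigid objects of $\EE_m$ to cluster variables and frozen variables of $\cA_m$, with the following properties.
\begin{enumerate}[\rm(a)]
\item We have $x_{[M_i]_a}=z_{a,i}$, and $x_{X_N^{b,b+1}}=\varphi_N^{b,b+1}$ for reachable indecomposable $N$. Projective objects correspond to frozen variables.
\item Reachable cluster tilting objects correspond bijectively to clusters. If $x$ is extended multiplicatively to direct sums, the conflations \eqref{exchange} give the exchange relation $x_Xx_{X^*}=x_E+x_{E'}$.
\item The degree of $x_X$ is $(-w_0\wt X_m,\wt\gr_1X,\dots,\wt\gr_mX)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a cluster tilting object $T$, let $B_T$ be the matrix whose column at a non-projective summand $X$ lists the multiplicities of the summands of $T$ in $E$ minus those in $E'$. By Theorem \ref{kleinian} (c) for $\Sigma=1$, there are no loops and no $2$-cycles through non-projective vertices. Hence mutation of $T$ induces Fomin--Zelevinsky mutation of $B_T$ \cite[Theorem I.1.6]{BIRS}.

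Assign the functions in (a) to the summands of one $T(N_\bullet)$. They are algebraically independent, and form a seed together with $B_{T(N_\bullet)}$. We check that the resulting cluster structure satisfies (S1)--(S3).

By Proposition \ref{fan}, an exchange sequence in $\md\Pi$ between $N$ and $N^*$, with middle term $L$, lifts to an exchange conflation. Its middle term is the sum of $X_L^{b,b+1}$ and of objects $[M_i]_b$ and $[M_i]_{b+1}$. Conflations split on $\gr_b$ and $\gr_{b+1}$. So by Lemma \ref{triangle} (b), these objects occur with multiplicities
\[
s_i(N)+s_i(N^*)-s_i(L)\qquad\text{and}\qquad t_i(N)+t_i(N^*)-t_i(L).
\]
These are the exponents which make the exchange relation of $\C[U]$ homogeneous. This proves (S1) and (S2). Property (S3) is Proposition \ref{ptolemy}. By Lemma \ref{unique}, we have obtained the cluster structure of $\cA_m$.

Thus each sequence of mutations produces both a cluster tilting object and a seed, with the same exchange matrix. It remains to see that two summands obtained in this way are isomorphic if and only if the corresponding variables are equal. This is clear for projective objects, which are never mutated.

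The other summands are rigid objects of the stable category, which is $\Hom$-finite and $2$-Calabi--Yau by Theorem \ref{general}. They are determined by their indices \cite{DK}. Under a change of the initial seed, indices and $g$-vectors obey the same rule \cite{DK,DWZ}. So, for a suitable choice of the sign of $B_T$, the index of a summand is the $g$-vector of its variable. Finally, two cluster variables are equal if and only if their $g$-vectors are, whatever the coefficients \cite{DWZ,CL}. This gives the bijection, together with (a) and (b).

By Lemma \ref{triangle} (b), assertion (c) holds for the summands of $T(N_\bullet)$. The weights in (c) are additive on conflations, so (c) is preserved by the exchange relations.
\end{proof}

\subsection{Folding}
Suppose that $\Sigma$ is non-trivial, and fix $T=T(N_\bullet)$ with invariant standard modules $N_b$. For orbits $I$ and $J$ of summands of $T$, with $J$ non-projective, put
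\[
b_{IJ}:=\sum_{Y\in I}(B_T)_{YX}\qquad(X\in J).
\]
Let $\cA_m^\Sigma$ be the cluster algebra of this skew-symmetrizable matrix. It is the cluster algebra of $\Conf_{m+1}$ for the fixed group $G^\Sigma$, which has type $C_l$, $B_{l-1}$, $F_4$ or $G_2$ \cite{Le1,Le2,GS}.

\begin{theorem}\label{folded}
Mutation at all members of a non-projective orbit takes invariant cluster tilting objects to invariant cluster tilting objects, and induces mutation of the folded matrix. The orbits of indecomposable summands obtained from $T$ in this way correspond bijectively to the cluster variables and frozen variables of $\cA_m^\Sigma$.
\end{theorem}

\begin{proof}
By Theorem \ref{kleinian} (c), there are no arrows within a non-projective orbit. So the mutations at its members commute, and their composite is again invariant.

The same theorem shows that, for every invariant cluster tilting object, the entries of a column indexed by one orbit never have opposite signs. Thus $B_T$ is globally foldable in the sense of \cite[Section 4.4]{FWZ}. Consequently, folding commutes with mutation, and the variables of $\cA_m^\Sigma$ are obtained from the $x_X$ by identifying the initial variables in each orbit. This gives a surjection from orbits to variables.

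Under this identification, $g$-vectors are summed over orbits. Suppose that non-projective $X$ and $Y$ give the same variable. Then their folded $g$-vectors agree \cite{CL}, so $\bigoplus_{g\in\Sigma}gX$ and $\bigoplus_{g\in\Sigma}gY$ have the same index. Both are rigid, so they are isomorphic \cite{DK}. Hence $X$ and $Y$ lie in the same orbit.
\end{proof}

\end{document}
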